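\documentclass[12pt]{article}
\usepackage{latexsym, amssymb, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\begin{document}
\title{\textbf{Elliptic Chains and the Moduli Space\\ of Curves of Genus $23$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Harris, Mumford and Eisenbud proved that the moduli space $\M_g$ of complex
curves of genus $g$ is of general type for $g\geq 24$ (see \cite{HM},
\cite{EH2}). Their main tools, the Brill-Noether divisors, reach their limit in
genus $23$, where they have the same slope as the canonical class. There are
three such divisors on $\M_{23}$. Eisenbud and Harris distinguished two of them
and deduced that $\kappa(\M_{23})\geq 1$. Using all three, Farkas \cite{F1}
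obtained the following result, of which we give a short proof.

\begin{thm}
The moduli space $\M_{23}$ has Kodaira dimension at least $2$.
\end{thm}

The hard part of \cite{F1} is to find a smooth curve lying on exactly two of the
three divisors. This requires the simultaneous smoothing of two limit linear
series on a plane septic with eight elliptic tails. A second proof \cite{F2}
obtains the smooth curve from a theorem on the gonality of space curves, proved
with $K3$ surfaces. Farkas, Jensen and Payne \cite{FJP} have since shown that
$\M_{23}$ is of general type, by computing the class of a new divisor and proving
a case of the Strong Maximal Rank Conjecture.

We keep Farkas's plan of comparing the three divisors, but we compare them at the
boundary, along a one-parameter family of chains of elliptic curves. A single
torsion condition on one component puts a chain on a given Brill-Noether divisor,
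and conditions on different components can be imposed independently. No two series
have to be smoothed together. We quote only the class formulas and the extension
theorem recalled in Section 2, and the two basic properties of limit linear series
recalled in Section 3. All of these are also used in \cite{F1}. We need no theorem
on the irreducibility or the codimension of Brill-Noether loci, and nothing about
Severi varieties, Hilbert schemes of space curves or $K3$ surfaces. The same
argument proves that the Brill-Noether divisors are algebraically independent in
every genus (Section 6).

The description of linear series on elliptic chains by Young tableaux is well
known. The two propositions of Section 4 are in substance special cases of the
work of Pflueger \cite{P1}, \cite{P2} and Teixidor i Bigas \cite{T}; see also
\cite{CDPR}. We prove both in full. The closest source is \cite{T}, where
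tableaux with repeated entries in opposite corners are used to distinguish
Brill-Noether loci. That the Brill-Noether divisors are distinct in every genus
is due to Choi, Kim and Kim \cite{CKK}. Our contribution is the passage from
these techniques to algebraic independence, and so to Theorem 1.

\section{Brill-Noether divisors and multicanonical forms}
Let $\M^r_{g,d}\subseteq \M_g$ be the locus of curves carrying a $\g^r_d$, and let
$\Mbar^r_{g,d}$ be its closure in $\Mbar_g$. Throughout the paper we set
$s:=g-d+r$ and assume that
$$r\geq 1,\qquad s\geq 2,\qquad (r+1)s=g+1.$$
Thus the Brill-Noether number $\rho=g-(r+1)s$ equals $-1$. The {\sl Brill-Noether
divisor} $D^r_d$ is the union of the codimension $1$ components of
$\Mbar^r_{g,d}$. We quote two results, in which classes are taken in
$\mathrm{Pic}(\Mbar_g)\otimes \mathbb Q$.

\begin{prop}[Harris-Mumford, {\cite[Theorems 1 and 2]{HM}}]\label{canonical}
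For $g\geq 4$, every multicanonical form on the smooth locus of $\Mbar_g$ extends
to any desingularization, and the canonical class is
$$K=13\lambda-2\delta_0-3\delta_1-2\delta_2-\cdots-2\delta_{[g/2]}.$$
\end{prop}

\begin{prop}[Eisenbud-Harris, {\cite[Theorem 1]{EH2}}]\label{class}
The class of $D^r_d$ is a positive rational multiple of
$$\mathfrak b:=(g+3)\lambda-\frac{g+1}{6}\,\delta_0-\sum_{i=1}^{[g/2]}i(g-i)\,\delta_i.$$
\end{prop}

For $g=23$ we have the divisors $D^1_{12}$, $D^2_{17}$, $D^3_{20}$, and the class
$$2K-\mathfrak b=16\,\delta_1+\sum_{i=2}^{11}\bigl(i(23-i)-4\bigr)\delta_i$$
is effective. For $n$ sufficiently divisible, there is therefore a line bundle $N$
of class $n\mathfrak b$ with sections $\sigma_1,\sigma_2,\sigma_3$ whose zero sets
are exactly $D^1_{12}$, $D^2_{17}$, $D^3_{20}$, and there is a nonzero section
$\epsilon$ of $\OO(2nK)\otimes N^{-1}$. The products $\epsilon\sigma_i$ are
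$2n$-canonical forms. Their ratios define a morphism
$$\phi:=(\sigma_1/\sigma_3,\ \sigma_2/\sigma_3):\ \Mbar_{23}-D^3_{20}\longrightarrow \mathbb A^2.$$
The factor $\epsilon$ has cancelled, so $\phi$ can be evaluated at any stable
curve outside $D^3_{20}$, smooth or not. By Proposition \ref{canonical}, Theorem 1
follows if $\phi$ is dominant.

In Section 5 we construct a family of stable curves, parametrized by an
irreducible curve and lying entirely in $D^1_{12}$, such that:
\begin{itemize}
\item[$\alpha)$] some member lies neither in $D^2_{17}$ nor in $D^3_{20}$;
\item[$\beta)$] some member lies in $D^2_{17}$ but not in $D^3_{20}$.
\end{itemize}
This is enough. Along the family the first coordinate of $\phi$ is zero, while the
second is nonconstant by $\alpha)$ and $\beta)$. Hence the closure of the image of
$\phi$ contains the line $\{0\}\times\mathbb A^1$. This closure is irreducible,
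and it is larger than the line because $\sigma_1\neq 0$. So it equals
$\mathbb A^2$.

\section{Limit linear series}
Let $X$ be a curve of compact type. A {\sl limit $\g^r_d$} on $X$ consists of a
$\g^r_d$ on each component, called its {\sl aspect}, subject to a condition at
each node. If $a_0<\cdots<a_r$ and $b_0>\cdots>b_r$ are the vanishing orders at
the node of the two aspects meeting there, then $a_j+b_j\geq d$ for all $j$. The
series is {\sl refined} if all these inequalities are equalities. The refined
series form a locally closed subset of the product of the varieties $G^r_d(Y)$,
where $Y$ runs over the components of $X$. On a smooth curve they are the ordinary
$\g^r_d$'s.

\begin{prop}[Eisenbud-Harris, {\cite[\S 2 and Theorem 3.3]{EH1}}]\label{lls}
Let $X$ be a stable curve of compact type and genus $g$.
\begin{enumerate}
\item If $[X]\in\Mbar^r_{g,d}$, then $X$ carries a limit $\g^r_d$.
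\item Let $(B,0)$ be the base of a sufficiently small versal deformation of $X$.
There is a quasi-projective morphism $\mathcal G\rightarrow B$ whose fibre over
each $b\in B$ is the space of refined limit $\g^r_d$'s on $X_b$, and every
component of $\mathcal G$ has dimension at least $\dim B+\rho$.
\end{enumerate}
\end{prop}

See also \cite[Chapter 5]{Mod} for an exposition. On each elliptic component we
will use a standard observation.

\begin{prop}\label{twopoints}
Let $(L,V)$ be a $\g^r_d$ on a smooth curve, with vanishing orders
$a_0<\cdots<a_r$ at a point $p$ and $b_0>\cdots>b_r$ at a point $q\neq p$. For each
$j$, some nonzero section in $V$ vanishes on $a_jp+b_jq$. In particular
$a_j+b_j\leq d$, and equality implies $L\cong\OO(a_jp+b_jq)$.
\end{prop}
\textsl{Proof:} The subspaces $V(-a_jp)$ and $V(-b_jq)$ have dimensions $r+1-j$
and $j+1$. Since $\dim V=r+1$, they meet nontrivially.\hfill$\Box$

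\section{Two properties of elliptic chains}
An {\sl elliptic chain} of genus $g$ is a curve $X=E_1\cup\cdots\cup E_g$ obtained
from smooth elliptic curves $E_i$, with distinct points $p_i,q_i\in E_i$, by gluing
$q_i$ to $p_{i+1}$ for $i<g$. It is stable and of compact type. We write
$t_i\in\{2,3,\ldots,\infty\}$ for the order of $p_i-q_i$ in $\mathrm{Pic}^0(E_i)$.
We locate $X$ relative to $D^r_d$ by comparing the $t_i$ with the number
$$m:=r+s-1.$$
Note that $2\leq m<g$.

\begin{prop}\label{off}
If $t_i>m$ for all $i$, then $X$ has no limit $\g^r_d$. In particular
$[X]\notin D^r_d$.
\end{prop}
\textsl{Proof:} Suppose that $X$ has a limit $\g^r_d$, with aspects $(L_i,V_i)$.
Let $a^i_0<\cdots<a^i_r$ and $b^i_0>\cdots>b^i_r$ be the vanishing orders of $V_i$
at $p_i$ and $q_i$, and put $a^{g+1}_j:=d-b^g_j$. Proposition \ref{twopoints} and
the conditions at the nodes give $a^i_j\leq d-b^i_j\leq a^{i+1}_j$, and
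\begin{equation}\label{bundle}
a^i_j=a^{i+1}_j\quad\Longrightarrow\quad L_i\cong\OO\bigl(a^i_j\,p_i+(d-a^i_j)\,q_i\bigr).
\end{equation}
For $0\leq i\leq g$ and $0\leq j\leq r$, define integers $h_j(i)$ by
\begin{equation}\label{height}
a^{i+1}_j=i+j-h_j(i).
\end{equation}
Then $h_j(i)\leq h_j(i-1)+1$. Moreover $h_j(0)\leq 0$ because $a^1_j\geq j$, and
$h_j(g)\geq s$ because $b^g_j\geq r-j$. So for each pair $(j,k)$ with
$0\leq j\leq r$ and $1\leq k\leq s$, we can choose $i\in\{1,\ldots,g\}$ with
$h_j(i-1)=k-1$ and $h_j(i)=k$. Equivalently,
$$a^i_j=a^{i+1}_j=i+j-k.$$
There are $g+1$ pairs, so two different pairs $(j,k)$ and $(j',k')$ share the same
$i$. As $k=h_j(i)$ and $k'=h_{j'}(i)$, we have $j\neq j'$. Hence the integer
$$e:=a^i_j-a^i_{j'}=(j-j')-(k-k')$$
is nonzero, and $|e|\leq r+s-1=m$. By (\ref{bundle}) we get $e(p_i-q_i)\sim 0$,
which contradicts $t_i>m$. The last assertion follows from part 1 of Proposition
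\ref{lls}.\hfill$\Box$

\begin{prop}\label{on}
If $t_m=m$, then $[X]\in D^r_d$.
\end{prop}
\textsl{Proof:} Since $D^r_d$ is closed and non-torsion points are dense, we may
assume that $t_i=\infty$ for all $i\neq m$.

\medskip\noindent
\textbf{Step 1)} \textit{Construction of a refined limit $\g^r_d$ on $X$.}
We grow a Young diagram in $g$ moves, from the empty diagram to the rectangle
with rows $0,\ldots,r$ of length $s$. The first $m-1$ moves add one box each and
produce the hook with row lengths $(s-1,1,\ldots,1,0)$. Move $m$ adds two boxes,
one to row $0$ and one to row $r$. The last $g-m$ moves add the remaining $g-m$
boxes one at a time. For example, for a $\g^2_{17}$ in genus $23$ the boxes can be
added in this order:
$$
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
1&2&3&4&5&6&7&\mathbf{9}\\ \hline
8&10&11&12&13&14&15&16\\ \hline
\mathbf{9}&17&18&19&20&21&22&23\\ \hline
\end{array}
$$
Let $h_j(i)$ be the length of row $j$ after $i$ moves. Define $a^i_j$ by
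(\ref{height}), and put $b^i_j:=d-a^{i+1}_j$. The $a^i_j$ increase strictly with
$j$. The difference $a^{i+1}_j-a^i_j$ is $0$ if row $j$ grows at move $i$, and $1$
otherwise. Finally $a^1_j=j$ and $b^g_j=r-j$, so all these numbers lie between $0$
and $d$.

Fix $i$. Let $u$ be the row that grows at move $i$, taking $u=0$ if $i=m$, and set
$$c:=a^i_u=a^{i+1}_u,\qquad L_i:=\OO\bigl(c\,p_i+(d-c)\,q_i\bigr).$$
When $i=m$, formula (\ref{height}) gives $c=r-1$ and $a^m_r=a^{m+1}_r=c+m$. We
claim that for each $j$ the line bundle
$$A_j:=L_i(-a^i_j\,p_i-b^i_j\,q_i)$$
has a unique nonzero section up to scalars, and that this section vanishes neither
at $p_i$ nor at $q_i$.

If row $j$ grows at move $i$, then $A_j=\OO((c-a^i_j)(p_i-q_i))$. This is trivial,
because either $j=u$, or else $i=m$, $j=r$ and $a^i_j-c=m=t_m$. If row $j$ does
not grow, then $A_j$ has degree $1$, so $A_j\cong\OO(x)$ for a unique $x\in E_i$.
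If $x=q_i$ then $t_i$ divides $a^i_j-c$, and if $x=p_i$ then $t_i$ divides
$a^{i+1}_j-c$. Both differences are nonzero since $j\neq u$, which rules out these
cases when $t_i=\infty$. When $i=m$ we have $0<j<r$, so both differences lie
strictly between $0$ and $m$, and these cases are again ruled out. The claim
follows.

Thus $L_i$ has sections $\tau^i_0,\ldots,\tau^i_r$, where $\tau^i_j$ vanishes to
order exactly $a^i_j$ at $p_i$ and exactly $b^i_j$ at $q_i$. Let $V_i$ be their
span. Since $b^i_j+a^{i+1}_j=d$, the aspects $(L_i,V_i)$ form a refined limit
$\g^r_d$ on $X$, which we call $l$.

\medskip\noindent
\textbf{Step 2)} \textit{The series $l$ is isolated among the refined limit
$\g^r_d$'s on $X$.} Let $l'$ be a refined series close to $l$. By semicontinuity,
each of its vanishing orders at the points $p_i$ and $q_i$ is at most the
corresponding order of $l$. Equality holds at the nodes, because for both series
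matching orders add up to $d$. It also holds at $p_1$ and $q_g$, where the orders
of $l$ are the least possible. By Proposition \ref{twopoints} with $j=u$, the
$E_i$-aspect of $l'$ has line bundle $L_i$. By the same proposition and the
uniqueness in Step 1, this aspect contains every $\tau^i_j$. Hence $l'=l$.

\medskip\noindent
\textbf{Step 3)} \textit{The series $l$ deforms to smooth curves along a divisor.}
Take $\mathcal G\rightarrow B$ as in Proposition \ref{lls}, with $B$ smooth of
dimension $3g-3$. Near $0$, the singular curves lie over smooth hypersurfaces
$B_1,\ldots,B_{g-1}$, one for each node of $X$. By Step 2, the map
$\mathcal G\rightarrow B$ restricts to a finite map between analytic neighbourhoods
of $l$ and $0$. Its image is a germ $(Z,0)$ of a closed analytic set, and
$\dim Z\geq\dim B-1$ because $\rho=-1$. Every curve parametrized by $Z$ has a
limit $\g^r_d$.

Moving $q_m$ slightly along $E_m$ gives chains arbitrarily close to $X$ with all
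$t_i=\infty$. They lie in every $B_i$, but not in $Z$, by Proposition \ref{off}.
So $Z$ contains none of the germs $B_i$. It follows that $Z$ has a component which
is a hypersurface through $0$ different from every $B_i$. The general point of
this component is a smooth curve with a $\g^r_d$. As $B\rightarrow\Mbar_g$ has
finite fibres, $[X]$ lies on a codimension $1$ component of
$\Mbar^r_{g,d}$.\hfill$\Box$

\section{The Kodaira dimension of $\M_{23}$}
\textsl{Proof of Theorem 1:} It remains to construct the family described in
Section 2. In genus $23$ the numerical data are:
$$
\begin{array}{c|ccc}
 & D^1_{12} & D^2_{17} & D^3_{20}\\ \hline
(r+1)\times s & 2\times 12 & 3\times 8 & 4\times 6\\
m & 12 & 9 & 8
\end{array}
$$
Fix the pointed curves $(E_i,p_i,q_i)$ for $i\neq 9$, with $t_{12}=12$ and with
$t_i=\infty$ for $i\neq 9,12$. Fix also $(E_9,p_9)$, and let $q_9$ vary in the
irreducible curve $E_9-\{p_9\}$. By Proposition \ref{on}, all the resulting chains
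lie in $D^1_{12}$.

If $t_9=\infty$, then every $t_i$ exceeds $9$. By Proposition \ref{off} the chain
lies neither in $D^2_{17}$ nor in $D^3_{20}$, which gives $\alpha)$.

If $t_9=9$, then the chain lies in $D^2_{17}$ by Proposition \ref{on}. Every $t_i$
still exceeds $8$, so by Proposition \ref{off} the chain does not lie in
$D^3_{20}$. This gives $\beta)$.\hfill$\Box$

\medskip\noindent
\textbf{Remark:} There is a parallel picture in the interior of $\M_{23}$. The
formula of Auel, Haburcak and Larson \cite[\S 2]{AHL} shows that a general
$k$-gonal curve of genus $23$ has a $\g^2_{17}$ exactly when $k\leq 9$, and a
$\g^3_{20}$ exactly when $k\leq 8$. That formula rests on the Brill-Noether theorem
for curves of fixed gonality \cite{JR}, which the proof above does not need.

\section{Brill-Noether divisors in other genera}
The only numerical fact used in Section 5 is that the three values of $m$ are
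different. This holds in every genus. Suppose that $g+1$ has $\nu\geq 1$
factorizations $(r+1)s$ with $2\leq r+1\leq s$, and let $D_1,\ldots,D_\nu$ be the
corresponding divisors, in order of increasing $r$. The sum of the two factors
decreases strictly along this list, so the associated numbers satisfy
$m_1>\cdots>m_\nu$. By Proposition \ref{class}, the $D_j$ are the zero sets of
sections $\sigma_j$ of a single line bundle, whose class is a positive multiple of
$\mathfrak b$.

\begin{thm}
The sections $\sigma_1,\ldots,\sigma_\nu$ are algebraically independent. In
particular, the class $\mathfrak b$ on $\Mbar_g$ has Iitaka dimension at least
$\nu-1$.
\end{thm}
\textsl{Proof:} Fix a chain with $t_{m_j}=m_j$ for all $j$. For $1\leq k<\nu$, let
$Y_k\subseteq\Mbar_g$ be the closure of the irreducible family obtained by letting
all the $q_i$ vary except $q_{m_1},\ldots,q_{m_k}$. Put $Y_0:=\Mbar_g$. Then
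$Y_0\supseteq\cdots\supseteq Y_{\nu-1}$, and Propositions \ref{off} and \ref{on}
show that $Y_k\subseteq D_j$ if and only if $j\leq k$. Consider
$$(\sigma_1/\sigma_\nu,\ldots,\sigma_{\nu-1}/\sigma_\nu):\ \Mbar_g-D_\nu\longrightarrow\mathbb A^{\nu-1}.$$
The closures of the images of the sets $Y_k-D_\nu$ form a nested sequence of $\nu$
nonempty irreducible varieties. The inclusions are strict, because the $k$-th
coordinate vanishes identically on $Y_k$ but not on $Y_{k-1}$. Hence the map is
dominant.\hfill$\Box$

\medskip
For more on the Iitaka dimension of divisors with the Brill-Noether slope, see
Farkas and Popa \cite[\S 6]{FP}.

\end{document}
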